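\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{\boldmath Bosonization based on Clifford algebras\\ from a Fock vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $\Gamma$ model splits into sectors, each equivalent to lattice fermions of definite parity in an external $\mathbb Z_2$ gauge field. The space of linear maps from the fermionic to the bosonic Hilbert space carries Majorana operators of its own, and the bosonization map is a vacuum vector for them. The proof needs no presentation of the even fermionic algebra, no study of the group generated by the constraints and no projection onto gauge invariant parton states. Adding up the vacua, we also obtain the equivalence of the unconstrained model with a gauge theory obeying a deformed Gauss' law.
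\end{abstract}

\section{Introduction}

On a chain, the Jordan--Wigner transformation \cite{JW} turns local even fermionic operators into local spin operators. On other lattices locality can be kept if the spins are subjected to constraints \cite{W,BK,CKR}. Such a prescription is usually easy to write down. The work lies in showing that the constraints have solutions, and that these solutions reproduce the fermionic states with the right multiplicity.

This paper is about the $\Gamma$ model, a prescription due to Wosiek \cite{W} and first justified by Szczerba \cite{Sz}. Bochniak and Ruba \cite{BR} proved the following theorem for all connected graphs with even degrees. The Hilbert space of the model is a direct sum over gauge orbits of $\mathbb Z_2$ gauge fields, and each summand is one half of the Fock space of fermions coupled to that field. The field determines which half occurs. They also identified the whole model with a gauge theory whose Gauss' law is deformed. We give a simpler proof of both statements.

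The earlier arguments known to us follow one of two routes. On the first, one describes the even fermionic algebra by generators and relations, checks the relations for the bosonic operators, shows that the constraints are consistent and computes multiplicities of irreducible representations \cite{BR,BRW}. The stabilizer code treatment of the same operators by Setia, Bravyi, Mezzacapo and Whitfield \cite{SBMW}, building on \cite{BK}, is of this kind. The second route is Kitaev's parton construction \cite{K}, which extends to $\Gamma$ matrices \cite{YZK,WAH,SB}. There one realizes the spin space as the gauge invariant subspace of a larger Fock space, separates bond fermions from matter fermions, and determines which states survive the projection back. The restriction on parity appears in this last step \cite{PCL}.

We solve directly for the operator $J$ that maps fermionic states to bosonic ones. The linear equations which $J$ must satisfy say that it is killed by a family of anticommuting operators of square zero. Any such family has a nonzero common null vector, so $J$ exists. Consistency of the constraints and the restriction on parity are then consequences of the equations for $J$, and a count of dimensions finishes the proof. The argument occupies subsections \ref{sec:vacuum} and \ref{sec:sectors}.

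Several ingredients are borrowed. That a spin operator times a Majorana operator behaves as a Majorana operator is the reverse of Kitaev's substitution $\sigma=ibc$, and the pairing of Majoranas along edges is also his \cite{K}. The same fact underlies the representation of a spin by three Majoranas, with which Fu, Knolle and Perkins solved the honeycomb model without unphysical states \cite{FKP}. Treating a linear map as a vector is a standard device, and intertwiners for the bosonization of \cite{CKR} were built as tensor networks in \cite{SEF,RBB}. The number of sectors enters our proof as it does in \cite{BR}. What we add is the use of the Majorana structure on the space of maps, which replaces the main steps of both routes above.

Sections \ref{sec:geometry} and \ref{sec:fermions} set up notation, mostly that of \cite{BR}. In section \ref{sec:gamma} we define the model, state the theorem and prove it. Section \ref{sec:gauge} treats the deformed gauge theory, and section \ref{sec:summary} contains a summary. Appendix \ref{sec:odd} shows that the proof also covers vertices of odd degree.

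\section{Geometric setup}\label{sec:geometry}

Let $\mathfrak G=(V,E)$ be a finite connected graph with at least one edge. Parallel edges may occur, but the two ends of an edge are distinct. Outside the appendix, the degree $\deg(v)$ of every vertex is even. We fix an orientation of each edge $e$, write $s(e)$ and $t(e)$ for its initial and final vertex, and write $\overline e$ for the reversed edge. A circuit $\ell=(e_1,\dots,e_n)$ is a closed walk, in which edges may be traversed in either direction. By Euler's theorem, a connected graph with even degrees has an Eulerian circuit, that is, one which uses each edge exactly once.

Denote by $C_0$ and $C_1$ the $\mathbb Z_2$-vector spaces with bases $V$ and $E$, and by $(\cdot,\cdot)$ the pairings for which these bases are orthonormal. Linear maps $\partial:C_1\to C_0$ and $\delta:C_0\to C_1$ are given by $\partial e=s(e)+t(e)$ and $\delta v=\sum_{e\ni v}e$. We put $[\ell]=e_1+\dots+e_n$ and $\zeta=\sum_{e\in E}e$, so that $[\ell]=\zeta$ if $\ell$ is Eulerian.

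A gauge field is an element $A\in C_1$. Its orbit is $[A]=A+\delta C_0$ and its holonomy along a circuit $\ell$ is $(A,[\ell])$. Since the graph is connected, $\ker\delta$ has two elements. Hence each orbit contains $2^{|V|-1}$ fields and there are $2^{|E|-|V|+1}$ orbits. Two fields lie in one orbit exactly when all their holonomies agree. Indeed, the holonomies of $\delta\theta$ telescope to zero. Conversely, if $A$ has no holonomy, then $A=\delta\theta$, where $(\theta,v)$ is the sum of $A$ along any walk from a fixed vertex to $v$.

\section{Fermions}\label{sec:fermions}

Put one fermionic mode $\phi(v)$ on each vertex and let $\mathcal F$ be the Fock space. The Majorana operators $X(v)=\phi(v)+\phi^*(v)$ and $Y(v)=i(\phi(v)-\phi^*(v))$ are $2|V|$ anticommuting hermitian involutions. The parity and kinetic operators are
\begin{equation}
\gamma(v)=1-2\phi^*(v)\phi(v)=iX(v)Y(v),\qquad
\mathfrak s_A(e)=(-1)^{(A,e)}X(s(e))X(t(e)).
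\end{equation}
Here $A$ is an external gauge field, and we write $\mathfrak s(e)$ if $A=0$. These operators are unitary. They generate the algebra $\mathcal A_0$ of even operators, because $Y(v)=i\gamma(v)X(v)$ and a product of kinetic operators along a walk from $v$ to $w$ telescopes to $\pm X(v)X(w)$. For a circuit the product is
\begin{equation}
\mathfrak s_A(e_1)\cdots\mathfrak s_A(e_n)=(-1)^{(A,[\ell])}.
\label{eq:telescope}
\end{equation}
For $\beta\in\mathbb Z_2$ let $\mathcal F_\beta$ be the subspace on which $\gamma=\prod_v\gamma(v)$ equals $(-1)^\beta$. It has dimension $2^{|V|-1}$.

We shall use one more fact: \emph{an operator commuting with all $\gamma(v)$ and $\mathfrak s_A(e)$ is a scalar on each $\mathcal F_\beta$.} Such an operator is diagonal in the occupation basis $\{|\eta\rangle\}_{\eta\in C_0}$, since it commutes with all $\gamma(v)$. As $\mathfrak s_A(e)|\eta\rangle=\pm|\eta+\partial e\rangle$, its entries at $\eta$ and $\eta+\partial e$ agree. On a connected graph these moves join any two configurations of equal parity.

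\section{$\Gamma$ model}\label{sec:gamma}

\subsection{Definition of the model and the main result}\label{sec:def}

Each vertex $v$ carries anticommuting hermitian involutions $\Gamma(v,e)$, one for each edge $e\ni v$, acting irreducibly on a space of dimension $2^{\deg(v)/2}$. There is one further involution anticommuting with them,
\begin{equation}
\Gamma_*(v)=\pm\, i^{\deg(v)/2}\prod_{e\ni v}\Gamma(v,e),
\label{eq:star}
\end{equation}
where the sign and the order of the factors are chosen arbitrarily. The Hilbert space $\mathcal H$ is the tensor product of the spaces of the vertices. Thus $\dim\mathcal H=2^{|E|}$, and matrices at different vertices commute. The bosonic kinetic operators are
\begin{equation}
S(e)=-i\,\Gamma(s(e),e)\,\Gamma(t(e),e),\qquad S(\overline e)=-S(e).
\end{equation}
For a circuit put $S(\ell)=S(e_1)\cdots S(e_n)$. The constraints attached to a gauge orbit define the sector
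\begin{equation}
\mathcal H_{[A]}=\{\psi\in\mathcal H\ |\ S(\ell)\psi=(-1)^{(A,[\ell])}\psi\ \text{ for all circuits }\ell\}.
\end{equation}

We will prove the following theorem \cite[subsections 4.1 and 4.3]{BR}.
\begin{enumerate}\itshape
\item There is $\alpha\in\mathbb Z_2$ such that $S(\ell)=(-1)^\alpha\prod_v\Gamma_*(v)$ for every Eulerian circuit $\ell$.
\item For every gauge field $A$ there is a unitary operator $J:\mathcal F_{\alpha+(A,\zeta)}\to\mathcal H_{[A]}$ such that
\begin{equation}
S(e)\,J=J\,\mathfrak s_A(e),\qquad \Gamma_*(v)\,J=J\,\gamma(v)
\qquad\text{for all } e \text{ and } v.
\label{eq:intertwine}
\end{equation}
\item The space $\mathcal H$ is the orthogonal direct sum of the sectors $\mathcal H_{[A]}$.
\end{enumerate}
In particular, the substitution $\gamma(v)\mapsto\Gamma_*(v)$, $\mathfrak s_A(e)\mapsto S(e)$ makes $\mathcal H_{[A]}$ a representation of $\mathcal A_0$ isomorphic to $\mathcal F_{\alpha+(A,\zeta)}$, so it bosonizes every even hamiltonian. The case $A=0$ is bosonization without a gauge field.

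\subsection{The bosonization map as a vacuum}\label{sec:vacuum}

Let $\mathcal M$ be the vector space of all linear maps $T:\mathcal F\to\mathcal H$. On $\mathcal M$ define the involutions
\begin{equation}
\widehat\Gamma(v,e)\,T=\Gamma(v,e)\,T\,X(v),\qquad
\widehat\Gamma_*(v)\,T=\Gamma_*(v)\,T\,X(v),\qquad
\widehat Y(v)\,T=T\,Y(v).
\label{eq:hats}
\end{equation}
Any two of them anticommute. For two $\Gamma$ matrices at the same vertex, the left factors anticommute and the right factors are equal. In every other case the left factors commute and the right factors anticommute.

Fix $A$ and combine these involutions in pairs:
\begin{equation}
a(e)=\widehat\Gamma(s(e),e)+i(-1)^{(A,e)}\,\widehat\Gamma(t(e),e),\qquad
a(v)=\widehat\Gamma_*(v)+i\,\widehat Y(v).
\label{eq:annihilators}
\end{equation}
The pairs are disjoint, so the operators $a$ anticommute and square to zero. Therefore they have a vacuum, meaning a nonzero $J\in\mathcal M$ killed by all of them. To get one, fix $T\ne0$ and take a longest nonzero product $J=a_1\cdots a_kT$ of distinct operators \eqref{eq:annihilators}, with $k\geq 0$. Those which occur in the product kill $J$ because $a^2=0$, and the others kill it by maximality.

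The vacuum conditions are exactly the equations \eqref{eq:intertwine}. Write $s,t$ for the ends of $e$. Then $a(e)J=0$ reads
\begin{equation}
\Gamma(s,e)\,J\,X(s)=-i(-1)^{(A,e)}\,\Gamma(t,e)\,J\,X(t).
\end{equation}
Multiplying by $-i\Gamma(t,e)$ on the left and by $X(s)$ on the right, we get
\begin{equation}
S(e)J=-(-1)^{(A,e)}J\,X(t)X(s)=J\,\mathfrak s_A(e).
\end{equation}
Both sides change sign when $e$ is reversed. Similarly, $a(v)J=0$ reads $\Gamma_*(v)JX(v)=-iJY(v)$, and multiplication by $X(v)$ on the right turns it into $\Gamma_*(v)J=J\gamma(v)$.

\subsection{Constraints and gauge fields}\label{sec:sectors}

Let $J:\mathcal F\to\mathcal H$ be a nonzero solution of \eqref{eq:intertwine}. By \eqref{eq:telescope} we have $S(\ell)J=(-1)^{(A,[\ell])}J$ for every circuit, so the image of $J$ lies in $\mathcal H_{[A]}$.

If $\ell$ is Eulerian, each $\Gamma(v,e)$ occurs once in $S(\ell)$. By \eqref{eq:star}, $S(\ell)=c\prod_v\Gamma_*(v)$ for some number $c$. Applying this to $J$ gives
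\begin{equation}
(-1)^{(A,\zeta)}J=c\,J\gamma .
\label{eq:parity}
\end{equation}
Since $J\neq0$ and $\gamma^2=1$, the number $c$ equals $\pm1$ and does not depend on $\ell$. Writing $c=(-1)^\alpha$ we obtain statement 1. Equation \eqref{eq:parity} also shows that $J$ vanishes on the half of $\mathcal F$ complementary to $\mathcal F_{\alpha+(A,\zeta)}$.

All operators intertwined in \eqref{eq:intertwine} are unitary, so $J^*J$ commutes with $\gamma(v)$ and $\mathfrak s_A(e)$. By section \ref{sec:fermions} it is a scalar on $\mathcal F_{\alpha+(A,\zeta)}$, and this scalar is positive since $J\ne0$. After rescaling, $J$ maps $\mathcal F_{\alpha+(A,\zeta)}$ isometrically into $\mathcal H_{[A]}$.

Finally, sectors of different orbits are orthogonal, because some unitary $S(\ell)$ takes opposite values on them. Hence
\begin{equation}
2^{|E|}=\dim\mathcal H\ \geq\ \sum_{[A]}\dim\mathcal H_{[A]}\ \geq\ 2^{|E|-|V|+1}\cdot2^{|V|-1}=2^{|E|}.
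\label{eq:count}
\end{equation}
Both inequalities must be equalities. The first gives statement 3. The second shows that $J$ is onto $\mathcal H_{[A]}$, which gives statement 2. The theorem is proved.

We remark that this also settles the role of the signs in \eqref{eq:star}. Changing one of them changes $\alpha$. Two choices with the same $\alpha$ give unitarily equivalent operators $\Gamma_*(v)$ and $S(e)$, since both are equivalent to the same direct sum of fermionic systems.

\subsection{Example: a ring}

Let the edge $e_j$ run from $j$ to $j+1$ modulo $n$. Take Pauli matrices $\Gamma(j,e_{j-1})=\sigma_1(j)$, $\Gamma(j,e_j)=\sigma_2(j)$ and $\Gamma_*(j)=\sigma_3(j)$. Then $S(e_j)=-i\sigma_2(j)\sigma_1(j+1)$ and $S(e_1)\cdots S(e_n)=-\prod_j\sigma_3(j)$, so $\alpha=1$. There are two sectors: an odd number of periodic fermions and an even number of antiperiodic ones. This is the familiar rule for the Jordan--Wigner transformation on a closed chain.

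\section{Deformed $\mathbb Z_2$ gauge theory}\label{sec:gauge}

We now make the gauge field dynamical. The gauge theory and the dictionary in subsection \ref{sec:dictionary} are those of \cite[subsections 4.3 and 5.1]{BR}, where the equivalence is derived from the theory of Heisenberg groups and the Arf invariant. In subsection \ref{sec:equivalence} we obtain it by summing the vacua over $A$.

\subsection{Gauge invariant operators}\label{sec:dictionary}

Tensor $\mathcal F$ with a space having an orthonormal basis $\{|A\rangle\}_{A\in C_1}$, and let $U(\tau)|A\rangle=(-1)^{(A,\tau)}|A\rangle$ and $W(\omega)|A\rangle=|A+\omega\rangle$. Fix an Eulerian circuit $(e_1,\dots,e_n)$ and let $v_j$ be the vertex from which it enters $e_j$. The Gauss' operators are
\begin{equation}
G(v)=\gamma(v)W(\delta v)\quad(v\neq v_1),\qquad
G(v_1)=(-1)^\alpha\gamma(v_1)U(\zeta)W(\delta v_1).
\end{equation}
They are commuting hermitian involutions, because $(\delta v,\zeta)=\deg(v)=0$ modulo two. The physical space $\mathcal K$ consists of the vectors fixed by all of them. Any product of one or more distinct $G(v)$ is traceless, since its fermionic factor is. Thus
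\begin{equation}
\dim\mathcal K=\operatorname{tr}\prod_v\frac{1+G(v)}2=2^{|E|}.
\label{eq:dimK}
\end{equation}

For $2\le j\le n$ put $\epsilon_j=e_{j-1}+e_j$ and $\mathcal W_j=\pm i\,\Gamma(v_j,e_{j-1})\Gamma(v_j,e_j)$. No $\Gamma$ matrix occurs twice in the list $\mathcal W_2,\dots,\mathcal W_n,\Gamma(v_1,e_n)$, so these are commuting involutions. At a vertex $v\neq v_1$ the visits of the circuit pair up all the edges. We can therefore choose the signs of the $\mathcal W_j$ so that
\begin{equation}
\sum_{j:\,v_j=v}\epsilon_j=\delta v,\qquad \prod_{j:\,v_j=v}\mathcal W_j=\Gamma_*(v)\qquad\text{for } v\ne v_1 .
\label{eq:signs}
\end{equation}
The dictionary is
\begin{equation}
\gamma(v)\mapsto\Gamma_*(v),\quad
\mathfrak s(e)U(e)\mapsto S(e),\quad
W(\epsilon_j)\mapsto\mathcal W_j,\quad
X(v_1)W(e_n)\mapsto\Gamma(v_1,e_n).
\label{eq:dictionary}
\end{equation}
Each operator on the left commutes with every $G(v)$. We claim that \emph{a unitary operator $\mathcal K\to\mathcal H$ implements \eqref{eq:dictionary}, and that this dictionary extends to an isomorphism from the algebra of gauge invariant operators, acting on $\mathcal K$, onto $\operatorname{End}(\mathcal H)$.}

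\subsection{Equivalence with the $\Gamma$ model}\label{sec:equivalence}

Moving $\widehat\Gamma(v,e)$ past the operators \eqref{eq:annihilators} reverses the relative sign in $a(e)$ and otherwise produces only overall signs. So $\widehat\Gamma(v,e)$ turns a vacuum for $A$ into a vacuum for $A+e$. This is flux attachment in the present language.

The elements $\epsilon_2,\dots,\epsilon_n,e_n$ form a basis of $C_1$. Let $J_0$ be a vacuum for $A=0$, normalized to be isometric on $\mathcal F_\alpha$, and define $J_A$ for all $A$ by
\begin{equation}
J_{A+\epsilon_j}=\mathcal W_j\,J_A,\qquad J_{A+e_n}=\Gamma(v_1,e_n)\,J_A\,X(v_1).
\label{eq:JA}
\end{equation}
This is consistent, since the operations on the right are commuting involutions of $\mathcal M$. They equal $\pm i\,\widehat\Gamma(v_j,e_{j-1})\widehat\Gamma(v_j,e_j)$ and $\widehat\Gamma(v_1,e_n)$, so $J_A$ is a vacuum for $A$. It differs from $J_0$ by unitary factors, so it is correctly normalized. By subsection \ref{sec:sectors}, $J_AJ_A^*$ is the orthogonal projection onto $\mathcal H_{[A]}$. Now set
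\begin{equation}
\mathcal J\,(f\otimes|A\rangle)=2^{-(|V|-1)/2}\,J_Af\qquad\text{for } f\in\mathcal F.
\end{equation}
Equations \eqref{eq:intertwine} and \eqref{eq:JA} say that $\mathcal JO=O'\mathcal J$ for every entry $O\mapsto O'$ of \eqref{eq:dictionary}. Each orbit has $2^{|V|-1}$ elements, so statement 3 gives $\mathcal J\mathcal J^*=1$.

Next we check the Gauss' law. For $v\neq v_1$, equation \eqref{eq:signs} yields $\mathcal JG(v)=\Gamma_*(v)^2\mathcal J=\mathcal J$. The product of all Gauss' operators is $(-1)^\alpha\gamma\,U(\zeta)$, and multiplying $\mathcal J$ by it on the right has no effect, by \eqref{eq:parity}. Hence $\mathcal JG(v_1)=\mathcal J$ as well. Taking adjoints, we see that the isometry $\mathcal J^*$ maps $\mathcal H$ into $\mathcal K$. By \eqref{eq:dimK} it is onto, so $\mathcal J$ restricts to the required unitary.

It remains to see that the dictionary reaches all operators. Multiplying $\Gamma(v_1,e_n)$ in turn by $S(e_n),\mathcal W_n,S(e_{n-1}),\dots,\mathcal W_2,S(e_1)$ produces every $\Gamma(v,e)$ up to a phase, and these generate $\operatorname{End}(\mathcal H)$. So the operators on the left of \eqref{eq:dictionary} generate $\operatorname{End}(\mathcal K)$, and the claim follows.

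\section{Summary and outlook}\label{sec:summary}

The equations that define a bosonization map for the $\Gamma$ model are the vacuum conditions for $|E|+|V|$ fermionic modes acting on the space of maps. This observation and a count of dimensions give the decomposition into sectors, together with the rule for parity. The sum of the vacua over gauge fields identifies the full model with the deformed gauge theory.

The description of $\mathcal A_0$ by generators and relations is bypassed here, and we have not rederived it. Nor have we revisited the separate topics of \cite{BR}: the solution of constraints on tori, the classification of Gauss' operators and the duality with higher gauge theory. It would be interesting to know whether the vacuum description helps with solving the constraints explicitly in dimensions above two.

\appendix

\section{Vertices of arbitrary degree}\label{sec:odd}

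Here we prove, by the same argument, the extension given in \cite{BRW}. Drop the assumption on degrees and let $v$ carry Majorana operators $X(v),Y_1(v),\dots,Y_{m(v)}(v)$, where $\deg(v)+m(v)$ is odd. Their total number is congruent to $\sum_v\deg(v)$ modulo two, so it is an even number $2N$. They act irreducibly on a space $\mathcal F$ of dimension $2^N$, and $\gamma$ is their product, normalized so that $\gamma^2=1$. On the bosonic side let $v$ carry an irreducible set of anticommuting hermitian involutions $\Gamma(v,e)$ and $\Gamma_1(v),\dots,\Gamma_{m(v)}(v)$. Their product is a scalar and they act in dimension $2^{(\deg(v)+m(v)-1)/2}$. Thus $\dim\mathcal H=2^{|E|-|V|+N}$.

In \eqref{eq:hats} and \eqref{eq:annihilators} use one pair $\Gamma_k(v),Y_k(v)$ for each $k$ in place of $\Gamma_*(v),Y(v)$. The vacuum is a nonzero map with
\begin{equation}
S(e)\,J=J\,\mathfrak s_A(e),\qquad\Gamma_k(v)\,J=J\,iX(v)Y_k(v),
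\end{equation}
and its image lies in $\mathcal H_{[A]}$ as before. The product of all $S(e)$ and all $\Gamma_k(v)$ is a nonzero scalar. The matching fermionic product contains every Majorana operator an odd number of times, so it equals $(-1)^{(A,\zeta)}\gamma$ times a constant independent of $A$. This gives \eqref{eq:parity} again, with some $c=(-1)^\alpha$.

The fermionic bilinears above generate the even Clifford algebra, which is $\operatorname{End}(\mathcal F_0)\oplus\operatorname{End}(\mathcal F_1)$. So a multiple of $J$ is an isometry of $\mathcal F_{\alpha+(A,\zeta)}$ into $\mathcal H_{[A]}$. Since $2^{|E|-|V|+1}\cdot2^{N-1}=\dim\mathcal H$, the count \eqref{eq:count} shows that it is onto and that the sectors exhaust $\mathcal H$. Taking $m(v)=1$ for even and $m(v)=2$ for odd degrees gives the model of \cite[appendix B]{BR}, with one extra Majorana mode at each vertex of odd degree.

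\end{document}
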